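\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\C}{{\cal C}}
\newcommand{\dir}{{\cal E}}
\newcommand{\Cond}{{\rm Cond}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{On the mixing time of simple random walk on critical and near-critical percolation clusters in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider simple random walk on the largest bond percolation cluster in a box of side $n$ in $\Z^3$. At $p_c$ we show that its mixing time is at least of order $n^3$ and at most $n^{6-c}$, and we determine the order of its Cheeger constant. For $p>p_c$ we show that the mixing time is at least $c(p-p_c)^{-2/3}n^2$, and that the diffusivity of the infinite cluster is $O((p-p_c)^{2/3})$. The proofs combine recent one-arm and volume estimates with a new inequality, valid for all $d$ and $p$, which bounds the conductance of an annulus in terms of one-arm probabilities.
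\end{abstract}

\section{Introduction}

Benjamini and Mossel \cite{BM} showed that supercritical percolation does not change the order of the mixing time of a box: for fixed $p>p_c(\Z^d)$, the walk on the largest cluster in a box of side $n$ mixes in time $\Theta(n^2)$. See also \cite{MR,Ba}. The first of their final questions is how the mixing time depends on $p$, and what it is on the critical cluster. This is the finite-volume form of de Gennes' problem of the ant in the labyrinth.

Much is now known in the plane and in high dimensions. For $d=2$, Kesten \cite{Ke} proved that the critical walk is subdiffusive, and its scaling limit on the triangular lattice was constructed in \cite{DMMY}. In high dimensions the walk needs time of order $n^6$ to travel distance $n$, by the work of Kozma and Nachmias \cite{KN}. Critical mixing times in mean-field settings were found in \cite{NP,HH}, and Gu, Hutchcroft and Li \cite{GHL} proved that the diffusivity is of order $(p-p_c)^2$ for $d\ge 11$.

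This paper treats $d=3$, where neither planarity nor the lace expansion is available. We prove that the walk slows down at and near $p_c$, with explicit exponents.

Below, $c$ and $C$ are positive constants which may change from line to line. They never depend on $p$ or on a length scale. An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$.

\subsection{Main results}

Write $|x|$ for the sup norm, and let $B(n)=\{x:|x|\le n\}$ and $S(n)=\{x:|x|=n\}$. Let $\C(n)$ be the open cluster of the graph $B(n)\subset\Z^3$ with the most edges. As in \cite{BM}, the walk jumps at rate $1$ along a uniformly chosen open edge. We write $\tau_1$, $\tau_2$ and $\phi$ for the mixing time, the relaxation time and the Cheeger constant of $\C(n)$. Put
\[
\pi(n)=\P_{p_c}[0\con S(n)],\qquad M(n)=n^3\pi(n).
\]
It is known that $\pi(n)\le Cn^{-\kappa}$ for some $\kappa>0$; see Theorem \ref{thm:input}.

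\begin{Theorem}\label{thm:crit}
Let $d=3$ and $p=p_c$. For every $\eta>0$ there is $\lambda<\infty$ such that for all large $n$, with probability at least $1-\eta$,
\begin{equation}\label{eq:crit}
\lambda^{-1}n^3\le\tau_2\le\tau_1\le\lambda\, n^6\pi(n)^3
\end{equation}
and
\begin{equation}\label{eq:cheeger}
\frac{1}{\lambda M(n)}\le\phi\le\frac{\lambda}{M(n)}.
\end{equation}
\end{Theorem}

For $p>p_c$, let $\sigma^2(p)$ be the diffusivity of the variable-speed walk on the infinite cluster. The diffusivity of the rate $1$ walk differs from it by a factor of at most $6$.

\begin{Theorem}\label{thm:near}
Let $d=3$. There are constants $c,C>0$ such that for every $p>p_c$,
\[
\lim_{n\to\infty}\P_p\big[\tau_1\ge\tau_2\ge c\,(p-p_c)^{-2/3}n^2\big]=1
\qquad\mbox{and}\qquad
\sigma^2(p)\le C(p-p_c)^{2/3}.
\]
\end{Theorem}

The third result says that the walk dimension of critical clusters in $\Z^3$ is at least $3$.

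\begin{Theorem}\label{thm:exit}
Let $d=3$ and $p=p_c$, and let $T_n$ be the time at which the walk started at $0$ first hits $S(n)$. For all $n\ge1$ and $0<s<1$, averaging over both the configuration and the walk,
\[
\P\big[T_n\le sn^3\ \big|\ 0\con S(n)\big]\le Cs^{1/5}.
\]
\end{Theorem}

These bounds do not identify the true exponents. Simulations suggest about $3.8$ in place of $3$, and about $1.6$ in place of $2/3$ \cite{BH}. We know of no earlier explicit exponent greater than $2$ for the critical walk in $\Z^3$, or greater than $0$ for the diffusivity. The closest earlier result for the diffusivity is the inequality $\sigma^2(p)\le C\theta(p)$ of Chayes and Chayes \cite{CC}, where $\theta(p)$ is the density of the infinite cluster. Numerically $\theta(p)\approx(p-p_c)^{0.42}$, so even exact knowledge of $\theta$ would not give Theorem \ref{thm:near} by that route.

The heuristic goes back to Coniglio \cite{Co}. A cluster of diameter $n$ has volume about $M(n)$, and a crossing should have at least $1/\pi(n)$ pivotal edges. Volume times resistance is then at least $n^3$. The difficulty is that differential inequalities only bound the {\em mean} number of pivotal edges. We need a bound which holds with probability close to one, and a crossing of an annulus may well have no pivotal edge at all. Theorem \ref{thm:cuts} deals with this: whatever the size of the minimum cut, there are many {\em disjoint} minimum cuts.

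The next subsection lists the results that we use. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:remarks} contains remarks and open problems.

\subsection{Background}

\noindent{\bf Percolation.}
We use the Harris and BK inequalities freely; see \cite{Gr}. The cluster of $x$ in $\Z^d$ is $K(x)$, and $|K|$ is the number of vertices of $K$. A {\em cluster of $B(n)$} is a component of the open subgraph induced on $B(n)$.

Our only input on critical percolation in $\Z^3$ is the following part of the results of \cite{QM}. For polynomial decay in all dimensions see also \cite{PD}.

\begin{Theorem}[\cite{QM}]\label{thm:input}
Let $d=3$ and $p=p_c$. There are $0<\kappa\le a<1$ such that for all $1\le r\le R$,
\begin{equation}\label{eq:ratio}
c\,(r/R)^{a}\le\pi(R)/\pi(r)\le C\,(r/R)^{\kappa}.
\end{equation}
Moreover, given $0\con S(r)$, every moment of $M(r)/|K(0)\cap B(r)|$ is bounded uniformly in $r$.
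\end{Theorem}

We only need the third moment, in the form
\begin{equation}\label{eq:tail}
\P_{p_c}\big[0\con S(r),\ |K(0)\cap B(r)|\le sM(r)\big]\le Cs^3\pi(r),\qquad s>0.
\end{equation}
Since $a<1$, it follows from (\ref{eq:ratio}) that $M(r)\to\infty$ and that
\begin{equation}\label{eq:sums}
\sum_{\ell=0}^{r-1}\pi(\ell)\le Cr\pi(r),\qquad
\sum_{y\in B(2r)}\pi(\lfloor |y|/2\rfloor)^2\le Cr^3\pi(r)^2.
\end{equation}
We combine the second bound with the elementary estimate $\P_{p_c}[x\con y]\le\pi(\lfloor|x-y|/2\rfloor)^2$.

For $p>p_c$ let $\C_\infty$ be the infinite cluster. We use the mean-field bound $\theta(p)\ge c(p-p_c)$ \cite{Gr}. We also use that, for fixed $p>p_c$, a.a.s.
\begin{equation}\label{eq:giant}
\C_\infty\cap B(\lfloor n/2\rfloor)\subset\C(n)\subset\C_\infty;
\end{equation}
see \cite[Proposition 1.2]{BM}.

\medskip
\noindent{\bf Mixing times and energy.}
For a function $f$ and a subgraph $H$, let $\dir_H(f)$ be the sum of $(f(x)-f(y))^2$ over the open edges $xy$ of $H$. We omit $H$ when $H=\Z^d$. For a finite cluster $K$ with edge set $E(K)$,
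\begin{equation}\label{eq:var}
\tau_2=\sup_f\frac{\min_{u}\sum_{x\in K}\deg(x)(f(x)-u)^2}{\dir_K(f)},
\qquad
\tau_2\le\tau_1\le C\,|E(K)|\,{\rm diam}(K).
\end{equation}
Here $f$ ranges over non-constant functions, $u$ over the reals, and the diameter is taken in the graph metric. The last bound holds because $\tau_1$ is at most a constant times the maximal commute time. See \cite{AF} for all of these facts.

Let ${\rm vol}(A)$ be the sum of the degrees in $A$, and let $\partial A$ be the set of open edges with exactly one endpoint in $A$. With the normalization of \cite{BM}, and with boundaries taken in $K$,
\begin{equation}\label{eq:phi}
\phi=\min_{\emptyset\ne A\subsetneq K}|\partial A|\Big(\frac1{{\rm vol}(A)}+\frac1{{\rm vol}(K\setminus A)}\Big).
\end{equation}
Finally, the Einstein relation (see \cite[Section 1.3]{GHL}) states that
\begin{equation}\label{eq:einstein}
\sigma^2(p)=\frac{2}{\theta(p)}\lim_{n\to\infty}\frac{1}{|B(n)|}\,
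\E_p\Big[\min\{\dir_{B(n)}(v): v(x)=x_1\mbox{ on }S(n)\}\Big].
\end{equation}

\section{Mixing times}\label{sec:proofs}

\subsection{Disjoint minimum cuts}

In this subsection $d\ge2$ and $0<p<1$ are arbitrary, and $\pi_p(\ell)=\P_p[0\con S(\ell)]$, so that $\pi_p(0)=1$. Fix $r\ge1$. The conductance of the annulus is
\[
\Cond(r)=\min\{\dir(f): f=1\mbox{ on }B(r),\ f=0\mbox{ outside }B(3r-1)\}.
\]
For $t>r$, let $F_t$ be the maximal number of edge-disjoint open paths from $B(r)$ to $S(t)$. It is non-increasing in $t$.

\begin{Theorem}\label{thm:cuts}
For all integers $m,k\ge1$,
\[
\P_p\Big[\Cond(r)>\frac mk\Big]\le\P_p[F_{2r}>m]+(k-1)\,m^2\cdot\frac1r\sum_{\ell=0}^{r-1}\pi_p(\ell).
\]
\end{Theorem}

The proof extends Menshikov's argument for successive pivotal edges \cite{Me} (see \cite[Section 5.2]{Gr}) to cuts of any size. In place of his renewal estimate we average over the radius of the target sphere, as is done for decision trees in \cite{DRT}.

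Call $W$ a {\em $t$-set} if $B(r)\subset W\subset B(t-1)$. By Menger's theorem, $F_t$ is the minimum of $|\partial W|$ over $t$-sets. A $t$-set attaining the minimum is {\em tight}. Since
\[
|\partial(W\cap W')|+|\partial(W\cup W')|\le|\partial W|+|\partial W'|,
\]
an intersection of tight sets is tight. Let $W^+$ consist of $W$ and the endpoints of the edges of $\partial W$.

Suppose that $F_t\ge1$. Let $W_1$ be the smallest tight $t$-set. Given $W_i$, let $W_{i+1}$ be the smallest tight $t$-set containing $W_i^+$, if there is one. Let $N_t$ be the number of sets so obtained. The cuts $\partial W_i$ are disjoint. Hence the test function $k^{-1}\sum_{i\le k}{\bf 1}_{W_i}$ shows that
\begin{equation}\label{eq:NW}
N_t\ge k\quad\Longrightarrow\quad\Cond(r)\le F_t/k\qquad(r<t\le3r).
\end{equation}

\begin{Lemma}\label{lem:hazard}
For all $m,i\ge1$,
\[
\sum_{t=2r+1}^{3r}\P_p[F_t=m,\ N_t=i]\le m\sum_{\ell=0}^{r-1}\pi_p(\ell).
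\]
\end{Lemma}

\begin{proof}
Let $E_t=\{F_t=m,\ N_t\ge i\}$. Fix $t$ and a configuration $\omega_0\in E_t$. Let $W=W_i(\omega_0)$, and let $\Xi$ be the event that $\omega$ agrees with $\omega_0$ on all edges having an endpoint in $W$. Let $a_1,\dots,a_m$ be the outer endpoints of the edges of $\partial W$, listed with multiplicity, and let $A$ be the set of these vertices.

Let $D$ be the event that $B(t)\setminus W$ contains $m$ edge-disjoint open paths, the $j$th going from $a_j$ to $S(t)$. Let $D'$ be the event that it contains an open path from $A$ to $S(t)$. Paths of length zero are allowed. Both events are increasing and independent of $\Xi$.

\begin{Claim}
On $\Xi$, the event $E_t\cap\{W_i=W\}$ coincides with $D$. If it occurs and $N_t=i$, then $D$ and $D'$ occur disjointly.
\end{Claim}

Suppose that $E_t\cap\{W_i=W\}$ occurs, and take $m$ edge-disjoint open paths in $B(t)$ from $B(r)$ to $S(t)$. Each uses an edge of $\partial W$, and therefore exactly one. Their parts after these edges show that $D$ occurs.

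Conversely, let $\omega\in\Xi\cap D$. Take $m$ such paths in $\omega_0$ and stop them just after they cross $\partial W$. These initial parts are open in $\omega$, and the paths given by $D$ extend them to $S(t)$. As $|\partial W|=m$, we get $F_t(\omega)=m$. A subset of $W$ has the same open boundary in $\omega$ as in $\omega_0$, so the two configurations have the same tight subsets of $W$. Induction on $j$ gives $W_j(\omega)=W_j(\omega_0)$ for $j\le i$. This proves the first assertion.

Suppose in addition that $N_t=i$. If $A$ meets $S(t)$, then $D'$ is witnessed by a path of length zero. Otherwise $W^+$ is a $t$-set contained in no tight set, so there are $m+1$ edge-disjoint open paths from $W^+$ to $S(t)$. Their last visits to $W^+$ are at vertices of $A$. Thus the flow formed by the $m$ paths of $D$ is not maximal among unit-capacity flows from $A$ to $S(t)$ in the open subgraph of $B(t)\setminus W$. Augment it by one unit and decompose the result into edge-disjoint paths. There is one path from each of $a_1,\dots,a_m$ and one further path from $A$. This proves the claim.

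\medskip
By the BK inequality, given $\Xi\cap D$ the probability that $N_t=i$ is at most
\[
\P_p[D']\le m\,\pi_p(t-\max_j|a_j|).
\]
The distinct events $\Xi\cap D$ partition $E_t$. On $E_t$, let $\rho_t$ be the largest norm of an outer endpoint of $\partial W_i$. Then
\begin{equation}\label{eq:hazard}
\P_p[F_t=m,\ N_t=i]\le m\,\E_p\big[\pi_p(t-\rho_t){\bf 1}_{E_t}\big].
\end{equation}

Now suppose that $E_t$ and $E_{t'}$ both occur, with $t<t'$. Since $F_t=F_{t'}$, the tight $t$-sets are exactly the tight $t'$-sets contained in $B(t-1)$. By induction, $W_1,\dots,W_i$ are the same for $t$ and $t'$, so $\rho_t=\rho_{t'}$. In any configuration, therefore, the numbers $t-\rho_t$ for which $E_t$ occurs are distinct non-negative integers. Since $\pi_p$ is non-increasing, summing (\ref{eq:hazard}) over the $r$ values of $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cuts}]
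Suppose that $F_{2r}\le m$ and $\Cond(r)>m/k$. For every $t\in(2r,3r]$ we then have $1\le F_t\le m$, and $N_t<k$ by (\ref{eq:NW}). The probability of this is at most
\[
\frac1r\sum_{t=2r+1}^{3r}\ \sum_{j=1}^m\ \sum_{i=1}^{k-1}\P_p[F_t=j,\ N_t=i].
\]
Now apply Lemma \ref{lem:hazard}.
\end{proof}

\subsection{Critical annuli}

From now on $d=3$, and $\P=\P_{p_c}$. We first show that {\em all} the clusters crossing an annulus are large. Let ${\rm Thin}(r,\delta)$ be the event that some cluster $K$ of $\Z^3$ meets $B(r)$ and $S(2r)$ and has $|K\cap B(2r)|<\delta M(r)$.

\begin{Lemma}\label{lem:thin}
For all $r\ge1$ and $\delta>0$, $\P[{\rm Thin}(r,\delta)]\le C\delta$.
\end{Lemma}

\begin{proof}
We use an iteration of De Giorgi type. We may assume that $\delta\le2^{-6}$. Put
\[
\delta_j=\delta^{2^j},\qquad s_j=\lfloor r2^{-j-1}\rfloor,\qquad t_0=2r,\qquad t_{j+1}=t_j-s_j,
\]
so that $t_j\ge r$ for all $j$. Let $K$ be as in the definition of the event. Since $K$ meets $B(r)$, there is a smallest $j\ge0$ with $|K\cap B(t_{j+1})|\ge\delta_{j+1}M(r)$. For this $j$,
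\[
1\le|K\cap B(t_j)|<\delta_jM(r).
\]
In particular $\delta_jr^3>1$, which gives $2^{j+1}\le r$ and $s_j\ge r2^{-j-2}$. Hence $M(s_j)\ge8^{-j-2}M(r)$, and $\pi(s_j)\le C2^j\pi(r)$ by (\ref{eq:ratio}).

Each $x\in K\cap B(t_{j+1})$ satisfies
\[
x\con x+S(s_j)\qquad\mbox{and}\qquad|K(x)\cap(x+B(s_j))|\le8^{j+2}\delta_jM(s_j).
\]
By (\ref{eq:tail}), the expected number of $x\in B(2r)$ with these two properties is at most $C2^{10j}\delta_j^3M(r)$. We have found at least $\delta_j^2M(r)$ of them. Markov's inequality bounds the probability of the event by $\sum_jC2^{10j}\delta_j\le C\delta$.
\end{proof}

Say that the annulus of radius $r$ is {\em $\delta$-thick} if every cluster of $B(3r)$ which meets $B(r)$ and $S(2r)$ has at least $\delta M(r)$ vertices. This event depends only on the edges of $B(3r)$.

\begin{Proposition}\label{prop:annulus}
For all $r,m\ge1$, $\lambda\ge1$ and $\delta>0$:
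\begin{enumerate}
\item[(i)] $\P[F_{2r}\ge1]\ge c$ and $\P[F_{2r}>m]\le Ce^{-cm}$;
\item[(ii)] $\P[\mbox{the annulus of radius $r$ is not $\delta$-thick}]\le C\delta$;
\item[(iii)] $\P[\Cond(r)>\lambda\pi(r)]\le C\lambda^{-1/2}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $R\ge4s$. If $B(s)\con S(R)$ and ${\rm Thin}(s,\delta)$ fails, then at least $\delta M(s)$ vertices of $B(2s)$ are connected to distance $R-2s$. By Lemma \ref{lem:thin} and (\ref{eq:ratio}),
\[
\P[B(s)\con S(R)]\le C\delta+C\delta^{-1}(s/R)^\kappa.
\]
So there is an integer $L$ such that $\P[B(s)\con S(Ls)]\le1/2$ for all $s\ge1$.

For $r\ge L$ take $s=\lfloor r/L\rfloor$. Each of $S(r)$ and $S(2r)$ is covered by a bounded number $J$ of translates of $B(s)$ centred on it. A path from $B(r)$ to $S(2r)$, or from $B(2r)$ to $S(3r)$, crosses one of the corresponding small annuli. The BK and Harris inequalities give, respectively,
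\begin{equation}\label{eq:closed}
\P[F_{2r}>m]\le J2^{-m/J},\qquad\P[B(2r)\not\con S(3r)]\ge2^{-J}.
\end{equation}
For $r<L$ these bounds hold after increasing $J$. By independence $\pi(2r)\le\pi(r)\P[F_{2r}\ge1]$, and (i) follows.

For (ii), condition on the edges of $B(2r)$. A cluster of $B(3r)$ meets $B(r)$ and $S(2r)$ if and only if it contains a cluster of $B(2r)$ which does. So failure of $\delta$-thickness is a decreasing event in the remaining edges. The event $B(2r)\not\con S(3r)$ is also decreasing, and it depends only on the remaining edges. Together the two events imply ${\rm Thin}(r,\delta)$. Thus (ii) follows from Harris' inequality, (\ref{eq:closed}) and Lemma \ref{lem:thin}.

For (iii), apply Theorem \ref{thm:cuts} with $k=\lceil m/(\lambda\pi(r))\rceil$. By (i) and (\ref{eq:sums}), the probability is at most $Ce^{-cm}+Cm^3/\lambda$. Take $m$ to be a large multiple of $\log(2\lambda)$.
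\end{proof}

\subsection{Lower bounds at $p_c$}

\begin{proof}[Proof of the lower bound in (\ref{eq:crit}) and of (\ref{eq:cheeger})]
Write $K=\C(n)$. We begin with its volume, by arguments like those of \cite{BCKS}. By (\ref{eq:sums}), summing over the clusters $K'$ of $\Z^3$,
\begin{equation}\label{eq:second}
\E\sum_{K'}|K'\cap B(s)|^2=\sum_{x,y\in B(s)}\P[x\con y]\le CM(s)^2.
\end{equation}
By parts (i) and (ii) of Proposition \ref{prop:annulus}, $B(3s)$ has a cluster with at least $cM(s)$ vertices with probability at least $c$. Apply this in disjoint translates of $B(3s)$ inside $B(n)$, with $s$ a small multiple of $n$, and use $M(s)\ge(s/n)^3M(n)$. A cluster with $v$ vertices has between $v-1$ and $3v$ edges. Together with (\ref{eq:second}) for $s=n$, this gives $\delta=\delta(\eta)>0$ such that for large $n$, with probability at least $1-\eta/4$,
\begin{equation}\label{eq:volume}
\delta M(n)\le|K|\le\delta^{-1}M(n).
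\end{equation}

Let $r=\lfloor\gamma n\rfloor$, and cover $B(n)$ by $J$ cubes $x+B(r)$, where $2\le J\le C\gamma^{-3}$. By (\ref{eq:second}) and (\ref{eq:ratio}), the probability that some cluster has more than $\delta M(n)/2$ vertices in one of the cubes $x+B(3r)$ is at most
\[
\frac{CJM(3r)^2}{\delta^2M(n)^2}\le C\delta^{-2}\gamma^{3-2a}.
\]
Fix $\gamma$ so that this is at most $\eta/4$. By Proposition \ref{prop:annulus} we can next fix $\lambda_0$ and $m$ so that, with probability at least $1-\eta/4$, each of the $J$ translated annuli has $\Cond(r)\le\lambda_0\pi(r)$ and $F_{2r}\le m$.

Suppose that all these events occur. Choose a cube $x+B(r)$ containing at least $|K|/J$ vertices of $K$. At least half of $K$ lies outside $x+B(3r)$. Using the minimizer for this annulus as a test function in (\ref{eq:var}), we get
\[
\tau_2\ge\frac{|K|}{4J\lambda_0\pi(r)}\ge\frac{c\,\delta\gamma^{a}}{J\lambda_0}\,n^3.
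\]

For the Cheeger constant, let $A$ be the intersection of $K$ with a tight $2r$-set of the same annulus. Then (\ref{eq:phi}) gives $\phi\le2mJ/|K|$. Since $K$ is connected, (\ref{eq:phi}) also gives $\phi\ge1/(6|K|)$. Now (\ref{eq:cheeger}) follows from (\ref{eq:volume}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
For $n<4$ the bound holds because the walk must make a jump. Let $n\ge4$, $r=\lfloor n/4\rfloor$ and $T=sn^3$. Given the configuration, let $u(x)$ be the probability that the walk from $x$ hits $x+S(n)$ by time $T$. Let $U=\sum_{x\in B(r)}u(x)$.

A walk from $x\in B(r)$ which hits $x+S(n)$ makes a jump out of $B(r)$ after which it reaches $S(3r)$ before returning to $B(r)$. Under the invariant measure $\deg$, jumps along each oriented open edge occur at rate $1$. So jumps of this kind occur at rate $\Cond(r)$, and $U\le T\,\Cond(r)$.

Also $U\le Y$, where $Y$ is the number of $x\in B(r)$ with $x\con x+S(n)$. Two vertices $x,y$ both count with probability at most $\pi(\lfloor|x-y|/2\rfloor)^2$. Hence $\E Y^2\le CM(r)^2$ by (\ref{eq:sums}). By Proposition \ref{prop:annulus}(iii) and the Cauchy--Schwarz inequality,
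\[
|B(r)|\,\E u(0)=\E U\le T\lambda\pi(r)+C\lambda^{-1/4}M(r).
\]
Thus $\E u(0)/\pi(n)\le C(s\lambda+\lambda^{-1/4})$. Take $\lambda=s^{-4/5}$.
\end{proof}

\subsection{Upper bound at $p_c$}

Let $\chi(r)=r^3\pi(r)^2$. By (\ref{eq:ratio}), $\chi(R)\ge c(R/r)\chi(r)$ for $R\ge r$. Let $q(\ell)$ be the probability that an open self-avoiding path of length $\ell$ starts at $0$. The induction in the next proof is modelled on that of \cite{KN} for the intrinsic one-arm exponent.

\begin{Lemma}\label{lem:paths}
There is $C_1$ such that $q(\ell)\le C_1\pi(n)$ whenever $\ell\ge C_1\chi(n)$.
\end{Lemma}

\begin{proof}
Call a vertex {\em central} if two edge-disjoint open self-avoiding paths of length $\ell$ start at it. By the BK inequality this has probability at most $q(\ell)^2$. An open self-avoiding path of length $3\ell$ contains at least $\ell$ central vertices. By translation invariance, for any $V$,
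\begin{align*}
\E\big[\#\{x\in K(0):x\mbox{ central}\};\,|K(0)|\le V\big]
&=\E\big[|K(0)|;\,0\mbox{ central},\,|K(0)|\le V\big]\\
&\le Vq(\ell)^2.
\end{align*}
By (\ref{eq:sums}),
\[
\P[|K(0)|>M(r)]\le\pi(r)+M(r)^{-1}\,\E|K(0)\cap B(r)|\le C_0\pi(r).
\]
Hence for all $\ell$ and $r$,
\begin{equation}\label{eq:rec}
q(3\ell)\le C_0\pi(r)+M(r)q(\ell)^2/\ell.
\end{equation}

Choose an integer $L$ with $\chi(Lr)\ge6\chi(r)$ for all $r$. Put
\[
A=\max\{2C_0,1/\pi(1)\},\qquad A'=\max\{2L^3A,1/\chi(1)\},
\]
and let $r_j=L^j$ and $\ell_j=\lceil A'\chi(r_j)\rceil$. Then $\ell_{j+1}\ge3\ell_j$. We claim that $q(\ell_j)\le A\pi(r_j)$. This is clear for $j=0$. If it holds for $j$, then (\ref{eq:rec}) gives
\[
q(\ell_{j+1})\le C_0\pi(r_{j+1})+\frac{L^3A^2}{A'}\pi(r_{j+1})\le A\pi(r_{j+1}).
\]
The lemma follows by choosing $j$ with $r_j\le n<r_{j+1}$.
\end{proof}

\begin{proof}[Proof of the upper bound in (\ref{eq:crit})]
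Let $\ell=\lceil\lambda_1\chi(n)\rceil$ with $\lambda_1\ge C_1$. If ${\rm diam}(\C(n))\ge3\ell$, then $B(n)$ contains at least $\ell$ central vertices. This has probability at most $|B(n)|q(\ell)^2/\ell\le C/\lambda_1$, which is less than $\eta/4$ for large $\lambda_1$. Otherwise (\ref{eq:var}) and (\ref{eq:volume}) give
\[
\tau_1\le C\lambda_1\delta^{-1}M(n)\chi(n)=C\lambda_1\delta^{-1}n^6\pi(n)^3.\qedhere
\]
\end{proof}

\subsection{Lower bound for $p>p_c$}

Write $\eps=p-p_c$ and $\theta=\theta(p)$. We first carry Proposition \ref{prop:annulus} over to $p$, at a scale where the two measures are hard to tell apart. Call $z\in\Z^3$ {\em good} if the annulus of radius $r$ centred at $rz$ is $\delta$-thick and has conductance at most $\lambda\pi(r)$. Otherwise call $z$ {\em bad}. The functions $\pi$ and $M$ still refer to $p_c$.

\begin{Lemma}\label{lem:transfer}
For every $\eta>0$ there are $\delta,\lambda,\delta_0>0$ such that $\P_p[0\mbox{ is bad}]\le\eta$ whenever $p_c<p\le(1+p_c)/2$ and $\eps^2M(r)\le\delta_0$.
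\end{Lemma}

\begin{proof}
We use relative entropy along an exploration, as in \cite{DM}. By Proposition \ref{prop:annulus}, choose $\delta$ and $\lambda$ so that $\P_{p_c}[0\mbox{ is bad}]\le\eta/2$ for all $r$.

For $t\in(r,2r]$, explore one edge at a time all the clusters of $B(3r)$ which meet $S(t)$. This reveals every cluster of $B(3r)$ which meets both $B(r)$ and $S(2r)$, and so decides whether $0$ is good. An edge is examined only if one of its endpoints is connected to $S(t)$. Averaging over $t$ and using (\ref{eq:sums}), we find a deterministic $t$ for which the expected number of examined edges under $\P_{p_c}$ is at most
\[
\frac6r\sum_{x\in B(3r)}\ \sum_{t=r+1}^{2r}\pi\big(\big|t-|x|\big|\big)\le CM(r).
\]
By the chain rule, the relative entropy of the law of the exploration at $p_c$ with respect to its law at $p$ equals this expectation times the relative entropy for a single edge. It is therefore at most $C\eps^2M(r)$. By Pinsker's inequality, the two probabilities that $0$ is bad differ by at most $C\delta_0^{1/2}$.
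\end{proof}

Sites at mutual distance at least $7$ are good or bad independently. Fix $\eta$ so that $6\eta^{1/13^3}\le e^{-1}$. Then the probability that a given site starts a self-avoiding nearest-neighbour path of $b$ bad sites is at most $e^{-b}$. This fixes $\delta$, $\lambda$ and $\delta_0$.

For small $\eps$, let $r$ be the largest integer with $\eps^2M(r)\le\delta_0$, and put
\[
b=\lceil6\log r\rceil,\qquad R=br.
\]
Since $\delta_0\eps^{-2}<M(r+1)\le Cr^{3-\kappa}$, we have
\begin{equation}\label{eq:scale}
r\ge c\,\eps^{-2/(3-\kappa)},\qquad\theta\ge c\eps\ge cr^{-3/2}.
\end{equation}
We take $\eps$ small enough that $b\ge3$.

The density $\theta$ may be much smaller than $\pi(r)$. So we must bound the conductance of the infinite cluster alone, and gain a factor $\theta$.

\begin{Lemma}\label{lem:cutoff}
There is a function $f:\Z^3\to[0,1]$, determined by the configuration, with $f=1$ on $B(R)$, $f=0$ outside $B(3R-1)$, and
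\[
\E_p[\dir_{\C_\infty}(f)]\le Cb^6\theta.
\]
\end{Lemma}

\begin{proof}
Let $H$ be the event that no self-avoiding path of $b$ bad sites starts in $B(3b)$. Then $\P_p[H^c]\le Cb^3r^{-6}$. On $H^c$ let $f={\bf 1}_{B(R)}$. By (\ref{eq:scale}), this contributes at most $CR^2b^3r^{-6}\le Cb^6\theta$.

Suppose that $H$ occurs. Let $\Gamma$ consist of $B(b)$ and all connected components of bad sites which meet it or are adjacent to it. Let $\Sigma$ be the set of sites outside $\Gamma$ which are adjacent to $\Gamma$. Then $\Gamma\cup\Sigma\subset B(2b)$, and every site of $\Sigma$ is good. For $z\in\Sigma$ let $g_z$ be a $[0,1]$-valued minimizer for the annulus centred at $rz$, chosen by a fixed rule. Put
\[
U=\bigcup_{z\in\Gamma}(rz+B(r)),\qquad f=\max\Big\{{\bf 1}_U,\ \max_{z\in\Sigma}g_z\Big\}.
\]
This function has the required boundary values. A vertex outside $U$ and adjacent to $U$ lies in $rz+B(r)$ for some $z\in\Sigma$, so $f=1$ there. Hence $f$ varies only along edges disjoint from $U$, and
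\begin{equation}\label{eq:energy}
\dir(f)\le\sum_{z\in\Sigma}\dir(g_z)\le Cb^3\pi(r).
\end{equation}

Moreover $\dir_{\C_\infty}(f)=0$ unless an infinite open path starts in $B(3R)$. If there is such a path, round each coordinate of its vertices to the nearest multiple of $r$ and erase loops. The result is a self-avoiding path of sites starting in $B(3b)$, so one of its first $b$ sites is good. The infinite cluster crosses the annulus of that site. By $\delta$-thickness, $|\C_\infty\cap B(5R)|\ge\delta M(r)$. Markov's inequality gives
\[
\P_p[H,\ \C_\infty\cap B(3R)\ne\emptyset]\le\frac{|B(5R)|\,\theta}{\delta M(r)}\le\frac{Cb^3\theta}{\pi(r)}.
\]
Multiplying by (\ref{eq:energy}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near}]
Suppose first that $\eps$ is small. For $w\in R\Z^3$ let $f_w$ be the function of Lemma \ref{lem:cutoff}, constructed around $w$. Then $h=\sum_wf_w$ is at least $1$ everywhere. Define
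\[
G(x)=\frac1{h(x)}\sum_ww_1f_w(x).
\]
We have $|G(x)-x_1|\le3R$. For neighbours $x$ and $y$,
\[
G(y)-G(x)=\frac1{h(y)}\sum_w\big(w_1-G(x)\big)\big(f_w(y)-f_w(x)\big).
\]
Only a bounded number of terms are non-zero, and in each of them $|w_1-G(x)|\le7R$. Hence
\[
(G(y)-G(x))^2\le CR^2\sum_w(f_w(y)-f_w(x))^2.
\]
By Lemma \ref{lem:cutoff} and (\ref{eq:scale}), for $n\ge R$,
\begin{equation}\label{eq:density}
n^{-3}\,\E_p[\dir_{\C_\infty\cap B(n)}(G)]\le\frac{Cb^6\theta}{R}=\frac{Cb^5\theta}{r}\le C\theta\eps^{2/3}.
\end{equation}
The last step uses $\kappa>0$ to absorb the logarithms. If $\eps$ is bounded away from $0$, the final bound in (\ref{eq:density}) holds with $G(x)=x_1$ and $R=1$. From here on $p>p_c$ is arbitrary.

The gradient of $G$ is a function of the configuration which commutes with translations by $R\Z^3$. By the ergodic theorem and (\ref{eq:giant}), a.a.s.
\[
\dir_{\C(n)}(G)\le C\theta\eps^{2/3}n^3.
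\]
For the same reasons, a.a.s.\ $\C(n)$ has at least $c\theta n^3$ vertices with $x_1\ge n/4$, and at least as many with $x_1\le-n/4$. For $n$ large compared with $R$, the numerator in (\ref{eq:var}) for the function $G$ is then at least $c\theta n^5$. Thus a.a.s.\ $\tau_2\ge c\eps^{-2/3}n^2$.

For the diffusivity, define $v$ on $B(n)$ as follows. Let $v(x)=x_1$ on $S(n)$ and on the finite clusters which meet $S(n)$. Let $v=G$ on $\C_\infty\cap B(n-1)$, and $v=0$ elsewhere. The edges of $\C_\infty$ touching $S(n)$ contribute $O(R^2n^2)$ to $\dir_{B(n)}(v)$. The finite clusters contribute $o(n^3)$ in expectation, because $\P_p[0\con S(\ell),\ 0\notin\C_\infty]\to0$ as $\ell\to\infty$. So (\ref{eq:einstein}) and (\ref{eq:density}) give $\sigma^2(p)\le C\eps^{2/3}$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Isoperimetry at criticality}

In general $c\phi^{-1}\le\tau_2\le C\phi^{-2}$. For $p>p_c$ the upper bound is sharp, and the isoperimetric method of \cite{BM} depends on this. At $p_c$, Theorem \ref{thm:crit} gives, with probability at least $1-\eta$,
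\[
\tau_2\,\phi\ge\frac{1}{\lambda^2\pi(n)}\qquad\mbox{and}\qquad\tau_1\,\phi^2\le\lambda^3\pi(n).
\]
So on the critical cluster in $\Z^3$ both sides of Cheeger's inequality are off by a power of $n$.

\subsection{Final comments}

\begin{enumerate}
\item
Theorem \ref{thm:cuts} holds in every dimension. If the analogue of Theorem \ref{thm:input}, with $M(n)=n^d\pi(n)$ and $a<1$, holds in some dimension $d>3$, then the same arguments give the exponents $d$ and $2-4/d$ in place of $3$ and $2/3$. The hypothesis is expected to hold for $d=4$. The two bounds in (\ref{eq:crit}) become $n^d$ and $n^{2d}\pi(n)^3$. Formally they meet at the mean-field value $n^6$ when $d=6$ and $\pi(n)=n^{-2}$.

\item
The proof of Theorem \ref{thm:near} gives every exponent smaller than $2/(3-\kappa)$. We expect the scale $r$ used there to be much smaller than the correlation length. Can the argument be carried out at the correlation length, with $1/(p-p_c)$ disjoint cuts in place of $1/\pi(r)$? This should give the predicted inequality $t\ge1+\nu$ for the conductivity exponent.

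\item
Is the critical mixing time in $\Z^3$ equal to $n^{d_w+o(1)}$ for some exponent $d_w$? Theorem \ref{thm:crit} shows that any such exponent satisfies $3\le d_w<6$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AF} D. Aldous and J. A. Fill, {\em Reversible Markov chains and random walks on graphs}. Unfinished monograph (2002).

\bibitem{Ba} M. T. Barlow, Random walks on supercritical percolation clusters. {\em Ann. Probab.} {\bf 32} (2004), 3024--3084.

\bibitem{BH} D. ben-Avraham and S. Havlin, {\em Diffusion and reactions in fractals and disordered systems}. Cambridge University Press (2000).

\bibitem{BM} I. Benjamini and E. Mossel, On the mixing time of a simple random walk on the super critical percolation cluster. {\em Probab. Theory Related Fields} {\bf 125} (2003), 408--420.

\bibitem{BCKS} C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, Uniform boundedness of critical crossing probabilities implies hyperscaling. {\em Random Structures Algorithms} {\bf 15} (1999), 368--413.

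\bibitem{CC} J. T. Chayes and L. Chayes, Bulk transport properties and exponent inequalities for random resistor and flow networks. {\em Comm. Math. Phys.} {\bf 105} (1986), 133--152.

\bibitem{Co} A. Coniglio, Cluster structure near the percolation threshold. {\em J. Phys. A} {\bf 15} (1982), 3829--3844.

\bibitem{DMMY} I. Djankovi\'c, M. Markering, J. Miller and Y. Yuan, The scaling limit of random walk and the intrinsic metric on planar critical percolation. arXiv:2604.14122.

\bibitem{DM} V. Dewan and S. Muirhead, Upper bounds on the one-arm exponent for dependent percolation models. {\em Probab. Theory Related Fields} {\bf 185} (2023), 41--88.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees. {\em Ann. of Math.} {\bf 189} (2019), 75--99.

\bibitem{Gr} G. Grimmett, {\em Percolation}. Second edition, Springer (1999).

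\bibitem{GHL} C. Gu, T. Hutchcroft and X. Li, Diffusivity and metric exponents for slightly supercritical percolation in high dimensions. arXiv:2611.30115.

\bibitem{HH} M. Heydenreich and R. van der Hofstad, Random graph asymptotics on high-dimensional tori II: volume, diameter and mixing time. {\em Probab. Theory Related Fields} {\bf 149} (2011), 397--415.

\bibitem{Ke} H. Kesten, Subdiffusive behavior of random walk on a random cluster. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 22} (1986), 425--487.

\bibitem{KN} G. Kozma and A. Nachmias, The Alexander--Orbach conjecture holds in high dimensions. {\em Invent. Math.} {\bf 178} (2009), 635--654.

\bibitem{MR} P. Mathieu and E. Remy, Isoperimetry and heat kernel decay on percolation clusters. {\em Ann. Probab.} {\bf 32} (2004), 100--128.

\bibitem{Me} M. V. Menshikov, Coincidence of critical points in percolation problems. {\em Soviet Math. Dokl.} {\bf 33} (1986), 856--859.

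\bibitem{NP} A. Nachmias and Y. Peres, Critical random graphs: diameter and mixing time. {\em Ann. Probab.} {\bf 36} (2008), 1267--1286.

\bibitem{PD} Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher. Preprint, arXiv:2612.24674.

\bibitem{QM} Quasi-multiplicativity and scaling relations in three-dimensional critical percolation. Preprint, arXiv:2612.50439.

\end{thebibliography}
\end{document}
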